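\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[authoryear,square]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\LIM}{LIM}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
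\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kb}{\mathfrak{b}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\kv}{\mathfrak{v}}
\newcommand{\fT}{\mathsf{T}}
\newcommand{\fs}{\mathsf{s}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Equivariant index of Lorentzian Dirac-type operators]{An Equivariant Index Theorem for Lorentzian Dirac-Type Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lorentzian index theorem, equivariant index, Dirac-type operator, Hadamard expansion}

\begin{document}

\begin{abstract}
We compute the equivariant index of an arbitrary odd Dirac-type operator on a compact globally hyperbolic spacetime under Atiyah--Patodi--Singer boundary conditions. No spin structure, invariant inner product or product structure near the boundary is assumed, and the symmetry may reverse the time orientation. The formula comes from a local theorem, valid also for non-compact Cauchy hypersurfaces: the equivariant Dirac current is conserved except for an explicit source on the fixed-point set. The proof uses a heat parametrix at spacelike separated points, where it is well behaved although the operator is hyperbolic.
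\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

If a Dirac operator $D$ on a closed Riemannian manifold commutes with an isometry $\gamma$, then its equivariant index
\[
\ind_\gamma(D):=\tr(\gamma|_{\ker D})-\tr(\gamma|_{\coker D})
\]
is an integral over the fixed-point set of $\gamma$ \citep{ASII,ASIII}. A local form of this theorem is due to \citet{BV}. For manifolds with boundary, \citet{Don} obtained the equivariant version of the theorem of \citet{APSI}.

Index theory entered Lorentzian geometry when \citet{BSglobal} proved that the Dirac operator of a compact globally hyperbolic spin spacetime is Fredholm under Atiyah--Patodi--Singer (APS) boundary conditions, and computed its index. Later work treats abstract operator families and various non-compact spacetimes \citep{vDR,Brav,SW,DV,Amar}. Two results are closest to ours. \citet{BSlocal} proved a local index theorem for general Dirac-type operators, and deduced an index formula when the operator has product structure near the boundary. They do not consider symmetries. \citet[Theorem 1.1]{IR} computed the equivariant index of a spin Dirac operator in even dimension, twisted by a unitary connection, for a unitary symmetry that preserves the time orientation. Their proof compares with a Riemannian operator. At the end of their Section~6.4 they leave the case of general Dirac-type operators open, and suggest that it needs an equivariant local theorem.

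In this article we settle that case and remove the other assumptions just listed. Let $(M,g)$ be a connected compact globally hyperbolic spacetime of dimension $d\geq2$, with spacelike past boundary $\Sigma_0$ and future boundary $\Sigma_1$. An \emph{odd Dirac-type operator} is a first-order differential operator $\cD$ on a complex vector bundle $F=F^+\oplus F^-$ that exchanges the summands and whose symbol $c(df):=[\cD,f]$ satisfies $c(\zeta)^2=-g(\zeta,\zeta)$. We write $D$ for its restriction to $F^+$. A \emph{symmetry} is an automorphism $\gamma$ of the graded bundle $F$ that covers a diffeomorphism of $M$ and commutes with $\cD$. That diffeomorphism is then an isometry, and $M_\gamma$ denotes its fixed-point set. The APS conditions are formed with any invariant pair of boundary operators $A_0,A_1$ (Definition~\ref{df:bdy}), which need not be self-adjoint. We write $\LIM$ for the constant term of an asymptotic expansion at $0$ in half-integer powers and a logarithm.

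\begin{thm}\label{thm:main}
Let $\cD$ be an odd Dirac-type operator on $M$, let $\gamma$ be a symmetry, and let $A_0,A_1$ be invariant boundary operators. Let $\nabla$ be any invariant Clifford connection on $F$; one always exists. Put
\[
\ka:=(2\pi\ri)^{-\ell}\,\frac{\hat A(M_\gamma)\wedge\ch_\gamma(F/S)}{\det\big(1-\gamma^\perp\exp(-R^\perp)\big)}
\]
on components of $M_\gamma$ of dimension $2\ell$, and $\ka:=0$ on components of odd dimension. Then $D_\APS$ is Fredholm and the following hold.
\begin{enumerate}
\item If $\gamma$ preserves the time orientation, then
\begin{align*}
\ind_\gamma(D_\APS)&=\int_{M_\gamma}\ka+\int_{\partial M_\gamma}\fT\ka+\kb+\kv(A_1)-\kv(A_0),\\
\kb&:=-\tfrac12\big(\kappa_\gamma(A_0)+\kappa_\gamma(A_1)+\eta_\gamma(A_0)-\eta_\gamma(A_1)\big),\\
\kv(A_j)&:=\frac1{\sqrt\pi}\int_0^1\LIM_{\eps\to0}\sqrt\eps\,\Tr\big(\gamma U_j\,e^{-\eps(A_j^\nabla+sU_j)^2}\big)\,ds .
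\end{align*}
\item If $\gamma$ reverses the time orientation, then $M_\gamma$ is a closed spacelike submanifold and
\[
\ind_\gamma(D_\APS)=\int_{M_\gamma}\ka .
\]
\end{enumerate}
Here the forms in $\ka$ and its transgression $\fT\ka$ are defined in Section~\ref{sec:forms}, $A^\nabla_j$ is the Dirac operator induced by $\nabla$ on $\Sigma_j$, and $U_j:=A_j-A_j^\nabla$. The number $\kappa_\gamma(A)$ is the trace of $\gamma$ on the generalised eigenspaces of $A$ with purely imaginary eigenvalue, and $\eta_\gamma(A)$ is the value at $0$ of the equivariant $\eta$-function, which is regular there.
\end{thm}

The term $\kv(A_j)$ is a heat coefficient, hence the integral of a local density over $M_\gamma\cap\Sigma_j$. It vanishes if $A_j=A_j^\nabla$. So the formula of \citet{IR} remains true for every Clifford connection, unitary or not. In general $\kv$ cannot be dropped (Example~\ref{ex:torus}). Already for $\gamma=1$, part (1) removes the product assumption from the index formula of \citet{BSlocal}. Part (2) has no boundary terms at all.

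The second theorem is local. It concerns \emph{Hadamard families} (Definition~\ref{df:Had}): families of operators on the Cauchy slices that evolve by the Dirac equation and have a prescribed singularity on the diagonal. Evaluating the kernel of such a family at $(\gamma^{-1}x,x)$ gives a current $J_\gamma$, which has to be renormalised along $M_\gamma$.

\begin{thm}\label{thm:local}
Let $M=I\times\Sigma$ be globally hyperbolic with metric $-N^2dt^2+g_t$, where $\Sigma$ need not be compact. Let $\cD$ be an odd Dirac-type operator with a symmetry $\gamma$ that preserves $t$. Then the current of every Hadamard family is smooth off $M_\gamma$ and satisfies
\[
\dv J_\gamma=-\kh_\gamma .
\]
The distribution $\kh_\gamma$ is supported on $M_\gamma$ and is given by \eqref{eq:h} in terms of the Hadamard coefficients of $\cD^2$. If $\cD$ is the Dirac operator of a Clifford connection, then $\kh_\gamma(\varphi)=\int_{M_\gamma}\varphi\,\ka$ for all test functions $\varphi$.
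\end{thm}

The plan of using a current whose divergence is local and whose flux is an $\eta$-invariant is that of \citet{BSlocal} for $\gamma=1$; see also \citet{Zahn}. We carry it out by different means. Since $x$ and $\gamma^{-1}x$ lie on one slice, only kernels at spacelike separation are needed. There the proper-time expansion of \citet{DeW} has a decaying Gaussian factor and can be handled like a heat parametrix. The only index theorem we quote is the local Riemannian one, Theorem~\ref{thm:BV}.

Section~\ref{sec:split} provides an invariant splitting of $M$. Section~\ref{sec:index} collects what is needed about indices, $\eta$-invariants and evolution operators when nothing is unitary. In Section~\ref{sec:setup} we set up the boundary value problem and reduce it to a pair of projections. Section~\ref{sec:Had} computes the divergence of the current. In Section~\ref{sec:thm} we identify $\kh_\gamma$ with $\ka$, prove Theorem~\ref{thm:main} and give examples.

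\section{Spacetime splitting}\label{sec:split}

By a compact globally hyperbolic spacetime with spacelike boundary we mean the region between two disjoint compact spacelike Cauchy hypersurfaces of a globally hyperbolic spacetime. The next result extends the splitting of \citet[Corollary 2.7]{IR} to conformal maps and to time reversals. The averaging of time functions goes back to \citet{Mue}.

\begin{prop}\label{prop:split}
Let $\Gamma$ be the group of conformal diffeomorphisms of $M$ that restrict to isometries of $\partial M$. Then $\Gamma$ preserves a metric $\Omega^2g$ with $\Omega=1$ on $\partial M$. Moreover, there is a splitting
\[
M=[0,1]\times\Sigma,\qquad g=-N^2dt^2+g_t,
\]
in which each $\gamma\in\Gamma$ acts as $(t,x)\mapsto(t,\gamma x)$ or as $(t,x)\mapsto(1-t,\gamma x)$.
\end{prop}

\begin{proof}
The geodesic flow carries a null covector $\zeta\neq0$ to a null covector over each $\Sigma_j$, and these depend only on the conformal class. Let $\rho(\zeta)$ be the sum of the lengths of their restrictions to $T\Sigma_0$ and $T\Sigma_1$. The function $\rho$ is smooth, positive, even, homogeneous of degree one and $\Gamma$-invariant.

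The future null cone in $T_x^*M$ carries the measure $\mu=\delta(g(\zeta,\zeta))\,d\zeta$, which a conformal change multiplies by a constant. Let $\theta_x$ be the barycentre of the finite measure $\rho e^{-\rho}\mu$. Then $\theta$ is a smooth timelike one-form, and $\Gamma$ preserves it up to sign. Hence $\Gamma$ preserves the Lorentzian metric $g':=-g(\theta,\theta)g$ and the Riemannian metric $g'+2\theta\otimes\theta$. It is therefore a closed subgroup of the isometry group of a compact Riemannian manifold, so a compact Lie group. The ratio $g'/g$ is invariant on $\partial M$. Dividing $g'$ by an invariant positive extension of this ratio gives the first claim.

Take a smooth function $f$ with timelike gradient that equals $j$ on $\Sigma_j$ \citep[Lemma 2.3]{IR}. Let $t$ be the average over $\Gamma$ of $f\circ\gamma$ for elements preserving the time orientation and of $1-f\circ\gamma$ for the others. Then $t$ has the same properties as $f$, and $t\circ\gamma$ is $t$ or $1-t$. The gradient lines of $t$ are permuted by $\Gamma$ and give the splitting.
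\end{proof}

We fix this splitting and write $\Sigma_t:=\{t\}\times\Sigma$. In the first case $M_\gamma=[0,1]\times\Sigma_\gamma$. In the second case $M_\gamma\subset\Sigma_{1/2}$.

\section{Group index and group \texorpdfstring{$\eta$}{eta}-invariant}\label{sec:index}

\providecommand{\texorpdfstring}[2]{#1}

\subsection{Pairs of projections}
Here each Hilbert space carries a bounded invertible operator $\gamma$, which need not be unitary, and projections need not be orthogonal. We call an equivariant operator \emph{admissible} if it has an equivariant inverse modulo compact operators. For equivariant projections $P,P'$ with compact difference, the operator $P'\colon\ran P\to\ran P'$ is admissible. We denote its $\gamma$-index by $\ind_\gamma(P,P')$, following \citet{ASS}.

\begin{lemma}\label{lem:pairs}
The $\gamma$-index of admissible operators is additive under composition and is unchanged by equivariant compact perturbations. Furthermore:
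\begin{enumerate}
\item $\ind_\gamma(P,P'')=\ind_\gamma(P,P')+\ind_\gamma(P',P'')$.
\item $\ind_\gamma(P,P')$ is constant along norm-continuous paths of such pairs.
\item If $P-P'$ is of trace class, then $\ind_\gamma(P,P')=\Tr\gamma(P-P')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Additivity follows from the exact sequence of kernels and cokernels. If $C$ is compact and equivariant, then $1+C$ is an invariant direct sum of an invertible operator and an operator on a finite-dimensional space, so $\ind_\gamma(1+C)=0$. Thus $\ind_\gamma T=-\ind_\gamma T'$ for every equivariant parametrix $T'$ of $T$. This gives invariance under compact perturbations, and then (1). If $P'$ is close to $P$, then $P'\colon\ran P\to\ran P'$ is invertible, so (2) follows from (1).

For (3), put $T:=P'|_{\ran P}$ and $T':=P|_{\ran P'}$. The trace class operators $\gamma(1-T'T)$ and $\gamma(1-TT')$ are intertwined by $T$, and they induce $\gamma$ on $\ker T$ and $\coker T$. Hence
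\[
\ind_\gamma T=\Tr\gamma(P-PP'P)-\Tr\gamma(P'-P'PP')=\Tr\gamma(P-P')+\Tr\gamma[P'P-PP',PP'].
\]
The last term vanishes because $P'P-PP'$ is of trace class.
\end{proof}

\subsection{The equivariant $\eta$-invariant}
Let $\Sigma$ be a closed manifold. A first-order operator $A$ over $\Sigma$ is \emph{of Dirac type} if its principal symbol satisfies $a(\zeta)^2=|\zeta|^2$ for some Riemannian metric. The symbol is then symmetric for a suitable Hermitian metric, so $A$ is a bounded perturbation of a self-adjoint elliptic operator. Its spectrum is discrete and lies in a horizontal strip. The operator $e^{-\eps A^2}$ has a smooth kernel with the usual asymptotic expansion, also with parameters; this does not need self-adjointness \citep[Chapter 2]{BGV}.

Choose $\Lambda>0$ such that no eigenvalue has $|\re\lambda|=\Lambda$, and $\re(\lambda^2)>1$ for all eigenvalues with $|\re\lambda|>\Lambda$. Let $p$ be the Riesz projection for the finitely many remaining eigenvalues. On $\ker p$ we have the involution
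\begin{equation}\label{eq:sign}
\sign A:=A(A^2)^{-1/2}=2\int_0^\infty(4\pi\eps)^{-1/2}Ae^{-\eps A^2}\,d\eps .
\end{equation}
Together with the Jordan decomposition on $\ran p$, it defines spectral projections $P_<(A)$, $P_=(A)$ and $P_>(A)$ according to the sign of $\re\lambda$. Put $P_\geq:=P_>+P_=$. By \citet{See}, $P_>$ and $P_\geq$ are classical pseudodifferential operators with principal symbol $\frac12(1+a/|\zeta|)$. Set
\[
\Theta_\delta:=\int_\delta^1(4\pi\eps)^{-1/2}Ae^{-\eps A^2}\,d\eps\qquad(\delta\geq0).
\]
By \eqref{eq:sign}, the operator $P_\geq-\frac12-\Theta_0$ is smoothing.

Let $\gamma$ be a bundle automorphism commuting with $A$. For a differential operator $T$, the trace $\Tr(\gamma Te^{-\eps A^2})$ has an expansion in half-integer powers of $\eps$, whose coefficients are integrals of local densities over $\Sigma_\gamma$. We define $\kappa_\gamma(A):=\Tr(\gamma P_=)$ and
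\begin{align}
\xi_\gamma(A)&:=\LIM_{\delta\to0}\Tr\gamma\big(\Theta_\delta+(P_\geq-\tfrac12-\Theta_0)\big)\label{eq:xi}\\
&\phantom{:}=\Tr\gamma p(P_\geq-\tfrac12)+\LIM_{\delta\to0}\int_\delta^\infty(4\pi\eps)^{-1/2}\Tr\big(\gamma(1-p)Ae^{-\eps A^2}\big)\,d\eps .\label{eq:xi2}
\end{align}
The $\eta$-function is defined for large $\re z$ by
\[
\eta_\gamma(z,A):=\sum_{\re\lambda>0}\lambda^{-z}\tr(\gamma|_{E_\lambda})-\sum_{\re\lambda<0}(-\lambda)^{-z}\tr(\gamma|_{E_\lambda}),
\]
where $E_\lambda$ is the generalised eigenspace. By Lidskii's theorem, the eigenvalues with $|\re\lambda|>\Lambda$ contribute the Mellin transform
\[
\Gamma\big(\tfrac{z+1}2\big)^{-1}\int_0^\infty\eps^{(z-1)/2}\Tr\big(\gamma(1-p)Ae^{-\eps A^2}\big)\,d\eps .
\]
Let $r_\gamma(A)$ be the coefficient of $\eps^{-1/2}$ in $\Tr(\gamma Ae^{-\eps A^2})$. We conclude:
\begin{equation}\label{eq:xieta}
\text{if $r_\gamma(A)=0$, then $\eta_\gamma(z,A)$ is regular at $0$ and }\xi_\gamma(A)=\tfrac12\big(\eta_\gamma(A)+\kappa_\gamma(A)\big).
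\end{equation}
A change of variables in \eqref{eq:xi2} also gives
\begin{equation}\label{eq:scale}
\xi_\gamma(2A)=\xi_\gamma(A)-\pi^{-1/2}r_\gamma(A)\log2 .
\end{equation}
The next lemma is the variation formula of \citet{APSIII} in the present setting.

\begin{lemma}\label{lem:var}
Let $U$ be a bundle endomorphism commuting with $\gamma$, and put $A_s:=A+sU$. Then $r_\gamma(A+U)=r_\gamma(A)$ and
\[
\ind_\gamma\big(P_\geq(A+U),P_\geq(A)\big)=\xi_\gamma(A+U)-\xi_\gamma(A)+\frac1{\sqrt\pi}\int_0^1\LIM_{\eps\to0}\sqrt\eps\,\Tr(\gamma Ue^{-\eps A_s^2})\,ds .
\]
\end{lemma}

\begin{proof}
Duhamel's formula and cyclicity of the trace give
\[
\partial_s\Tr(\gamma A_se^{-\eps A_s^2})=(1+2\eps\partial_\eps)\Tr(\gamma Ue^{-\eps A_s^2}).
\]
The right hand side has no term $\eps^{-1/2}$, which proves the first claim.

Locally in $s$ we can keep $\Lambda$ fixed. Then $p_s$ is smooth in $s$. The spectral projection $P_s$ for $\re\lambda>\Lambda$ is norm continuous, because $P_s-P_{s'}$ is a norm-convergent integral of a difference of resolvents along $\re\lambda=\Lambda$. By Lemma~\ref{lem:pairs}, both $\Tr(\gamma p_s)$ and
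\[
\ind_\gamma\big(P_\geq(A_s),P_\geq(A)\big)-\Tr\gamma p_sP_\geq(A_s)=\ind_\gamma\big(P_s,P_\geq(A)\big)
\]
are locally constant. It remains to differentiate the last term of \eqref{eq:xi2}. The first identity of this proof stays true with $1-p_s$ inserted on both sides, since $\partial_sp_s$ is off-diagonal with respect to $p_s$. As $(4\pi\eps)^{-1/2}(1+2\eps\partial_\eps)f=\pi^{-1/2}\partial_\eps(\sqrt\eps f)$, the derivative is
\[
-\pi^{-1/2}\LIM_{\delta\to0}\sqrt\delta\,\Tr\big(\gamma(1-p_s)Ue^{-\delta A_s^2}\big).
\]
Here $p_s$ contributes only $O(\sqrt\delta)$. Integrating in $s$ gives the formula.
\end{proof}

\subsection{Evolution of projections}
Let $B(t)$ be a smooth family of Dirac-type operators over $\Sigma$ with principal symbols $b(t)$. The system $\partial_t-\ri B$ is symmetric hyperbolic. Its evolution operators $Q(t,t')$ are therefore bounded on every Sobolev space $H^k$, locally uniformly in any parameters \citep[Chapter IV]{Tay}. For a family of operators $Y(t)$ we put $\cL Y:=\partial_tY-\ri[B,Y]$. Then
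\begin{equation}\label{eq:Duh}
Y(t)=Q(t,t')Y(t')Q(t',t)+\int_{t'}^tQ(t,s)\,(\cL Y)(s)\,Q(s,t)\,ds .
\end{equation}
The following is a version of Egorov's theorem for systems. The method of correcting the symbol is known; see \citet{SW} and the references there.

\begin{prop}\label{prop:Egorov}
Let $P,P'$ be classical pseudodifferential operators of order $0$ whose principal symbols are the positive spectral projections of $b(t')$ and $b(t)$. Then $Q(t,t')PQ(t',t)-P'$ is compact on $L^2$. If $B$ depends smoothly on a further parameter and these two symbols do not, then this operator is norm continuous in the parameter.
\end{prop}

\begin{proof}
Write $\Psi^m$ for smooth families of operators of order $m$. Choose $G\in\Psi^0$ with principal symbol $b(b^2)^{-1/2}$. Replacing $G$ by $\frac12G(3-G^2)$, we may assume $G^2-1\in\Psi^{-2}$. The symbols of $B$ and $G$ commute, so $\cL G\in\Psi^0$; let $e$ be its principal symbol. Since
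\[
G\,\cL G+(\cL G)\,G=\cL(G^2-1)\in\Psi^{-1},
\]
$e$ anticommutes with $b$. Adding to $G$ an operator of order $-1$ with symbol $(2\ri b)^{-1}e$ therefore achieves $\cL G\in\Psi^{-1}$.

Now apply \eqref{eq:Duh} to $\frac12(1+G)$. It shows that $Q(t,t')PQ(t',t)-P'$ is a sum of terms and integrals of the form $QCQ^{-1}$ with $C\in\Psi^{-1}$. These map $L^2$ boundedly to $H^1$, which gives compactness. By Duhamel's formula, $Q$ is Lipschitz in the parameter as a map $H^{k+1}\to H^k$. By interpolation it is norm continuous as a map $H^{k+1/2}\to H^k$. Factorising $QCQ^{-1}$ as $L^2\to H^{-1/2}\to H^{1/2}\to L^2$ gives the last claim.
\end{proof}

\section{Set-up: The Clifford module}\label{sec:setup}

Let $\cD$ be an odd Dirac-type operator with a symmetry $\gamma$, acting on sections by $(\gamma u)(x)=\gamma u(\gamma^{-1}x)$. A \emph{Clifford connection} is a connection on $F$ that preserves the grading and for which $c$ is parallel, with the Levi-Civita connection $\nabla^\LC$ on $T^*M$. Its Dirac operator is $\sum c(dx^\mu)\nabla_\mu$. For a skew endomorphism $a$ of $T^*M\cong TM$, let $\fs(a)$ be the quadratic Clifford element with $[\fs(a),c(\zeta)]=c(a\zeta)$.

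Since $\gamma$ need not lie in a compact group of bundle maps, invariant connections cannot be found by averaging. Instead we use the unique connection $\nabla'$ for which $\cD^2+\tr_g(\nabla')^2$ has order zero \citep[Lemma 1.5.5]{BGP}.

\begin{lemma}\label{lem:conn}
There is a Clifford connection that is invariant under all symmetries.
\end{lemma}

\begin{proof}
For an orthonormal coframe, put $\pi(a):=2^{-d}\sum_Ic(e^I)\,a\,c(e^I)^{-1}$, summed over the Clifford monomials. This projects $\operatorname{End}F$ onto the commutant of $c$. It does not depend on the coframe, since $e^I$ and $(e^I)^{-1}$ are dual bases for the form ``scalar part of the product''. Clifford connections exist locally, and two of them differ by a one-form with values in the commutant. So $\nabla^0+\pi(\nabla'-\nabla^0)$ is a Clifford connection that does not depend on the local Clifford connection $\nabla^0$. It is thus globally defined and invariant.
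\end{proof}

Fix an invariant Clifford connection $\nabla$. Put $\beta:=c(N\,dt)$, so that $\beta^2=1$. On each slice define
\[
\nabla^\Sigma:=\tfrac12(\nabla+\beta\nabla\beta),\qquad A^\nabla(t):=\sum_{k=1}^{d-1}\ri\beta\,c(e^k)\nabla^\Sigma_{e_k},
\]
where $(e_k)$ is an orthonormal frame of $\Sigma_t$. Equivalently, $\nabla^\Sigma=\nabla+\fs(\nabla^{\LC,\Sigma}-\nabla^\LC)$, where $\nabla^{\LC,\Sigma}$ is the Levi-Civita connection of $\Sigma_t$ extended trivially to the normal line. The operator $A^\nabla(t)$ preserves the grading and anticommutes with $\beta$. Unless we say otherwise it acts on $F^+$, and $A_j^\nabla:=A^\nabla(j)$. For twisted spinors it is the twisted Dirac operator of the slice, with the sign convention of \citet{IR}.

We trivialise $F$ by parallel transport along the $t$-lines. Then
\[
D=N^{-1}\beta\,(\partial_t-\ri B(t)),
\]
where $B(t)$ has the principal symbol of $NA^\nabla(t)$ and so is of Dirac type. The symmetry acts by a fixed operator on $H:=L^2(\Sigma;F^+)$, composed with $t\mapsto1-t$ if it reverses the time orientation. In that case it anticommutes with $\beta$.

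\begin{df}\label{df:bdy}
\emph{Boundary operators} are first-order operators $A_j$ on $F^+|_{\Sigma_j}$, $j=0,1$, with the principal symbol of $A^\nabla_j$. They are \emph{invariant} if $\gamma A_j=A_j\gamma$ when $\gamma$ preserves the time orientation, and $\gamma A_j=-A_{1-j}\gamma$ when it reverses it. The operator $D_\APS$ is $D$ with values in $L^2(M;F^-)$ and with domain
\[
\big\{u\in C^0([0,1];H)\;:\;Du\in L^2,\ u(0)\in\ran P_<(A_0),\ u(1)\in\ran P_>(A_1)\big\}.
\]
\end{df}

The pair $A_0^\nabla,A_1^\nabla$ is always invariant. For any invariant pair, $\gamma$ preserves the domain. We write
\[
\Pi_0(t):=Q(t,0)P_\geq(A_0)Q(0,t),\qquad\Pi_1(t):=Q(t,1)P_>(A_1)Q(1,t).
\]

\begin{prop}\label{prop:Fred}
The operator $D_\APS$ is Fredholm.
\begin{enumerate}
\item If $\gamma$ preserves the time orientation, then
\[
\ind_\gamma(D_\APS)=\ind_\gamma\big(P_>(A_1),\Pi_0(1)\big).
\]
This number is unchanged if $B$ is deformed smoothly through equivariant families of Dirac type, provided that the symbols at $t=0,1$ change only by positive factors.
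\item If $\gamma$ reverses the time orientation, then
\[
\ind_\gamma(D_\APS)=\tr\big(\gamma|_{\ran P_=(A)}\big),\qquad A:=A^\nabla(\tfrac12).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $p_0:=1-\Pi_0(\frac12)$, $p_1:=\Pi_1(\frac12)$ and $H_j:=\ran p_j$. Evaluation at $t=\frac12$ identifies $\ker D_\APS$ with $H_0\cap H_1$. A section $f$ lies in the range of $D_\APS$ exactly if
\[
\int_0^1Q(\tfrac12,t)N\beta f(t)\,dt\in H_0+H_1 .
\]
This integral is a bounded surjection onto $H$, so it identifies the cokernel with $H/(H_0+H_1)$. The two spaces are the kernel and cokernel of $\Pi_0(\frac12)\colon\ran\Pi_1(\frac12)\to\ran\Pi_0(\frac12)$. By Proposition~\ref{prop:Egorov}, $\Pi_1-\Pi_0$ is compact, so $D_\APS$ is Fredholm. In case (1) all these identifications are equivariant, and the claims follow from Proposition~\ref{prop:Egorov} and Lemma~\ref{lem:pairs}(2).

In case (2), conjugation by $\gamma$ exchanges $p_0$ and $p_1$. The identification of the cokernel contains $\beta$, so it takes $\gamma$ to $-\gamma$. Hence $\ind_\gamma(D_\APS)$ is the index of
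\[
T_p\colon H_0\oplus H_1\to H,\qquad(u,v)\mapsto u-v,
\]
where the symmetry acts by $(u,v)\mapsto(\gamma v,\gamma u)$ on the source and by $-\gamma$ on the target. This operator is admissible, with parametrix $w\mapsto(p_0w,-p_1w)$.

Since $\gamma A=-A\gamma$, the projections $q_0:=P_<(A)$ and $q_1:=P_>(A)$ are also exchanged by $\gamma$, and they define an operator $T_q$ in the same way. By Proposition~\ref{prop:Egorov}, $p_j-q_j$ is compact. So $T_p$ equals $T_q\circ(q_0\oplus q_1)$ modulo compact operators, and $q_0\oplus q_1$ is admissible. Its kernel and its cokernel are each a sum of two spaces exchanged by $\gamma$, so its $\gamma$-index is zero. Finally, $T_q$ is injective with cokernel $\ran P_=(A)$, on which the symmetry acts by $-\gamma$.
\end{proof}

\section{Relating the index to the Hadamard expansion}\label{sec:Had}

In this section $M=I\times\Sigma$ and $\gamma$ are as in Theorem~\ref{thm:local}. If $M$ has a boundary, we extend $g$ and $\cD$ slightly beyond it; the extension need not be invariant. The operators $B$, $Q$ and $\cL$ are defined as before. Kernels $k(x,y)$ take values in $\operatorname{Hom}(F_y,F_x)$. We write $\cD_xk$ for the action in the first variable and $k\cD_y$ for the transposed action in the second. For sections $u$ of $F$ and $v$ of $F^*$, the transpose is characterised by Green's formula
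\begin{equation}\label{eq:Green}
v(\cD u)-(v\cD)(u)=\dv\big(\zeta\mapsto v(c(\zeta)u)\big).
\end{equation}
Let $Z:=\{(x,y):t(x)=t(y)\}$. We write $k_t$ for the integral operator on $\Sigma_t$ with kernel $k|_Z$, using the induced volume.

\subsection{A heat parametrix at spacelike separation}
Near the diagonal put $\sigma(x,y):=g(v,v)$ for $x=\exp_yv$, and $q_\eps:=(4\pi\eps)^{-d/2}e^{-\sigma/4\eps}$. Let $\mathsf r$ be the radial vector field and $j$ the volume density in normal coordinates at $y$. In any signature, a formal series $q_\eps\sum_k\eps^kV_k$ is annihilated by $\partial_\eps+\cD_x^2$ exactly if
\begin{equation}\label{eq:transport}
(\nabla'_{\mathsf r}+k)(j^{1/2}V_k)=-j^{1/2}\cD_x^2V_{k-1}\quad\text{for all }k .
\end{equation}
There is a unique smooth solution with $V_k=0$ for $k<0$ and $V_0(x,x)=1$. Up to normalisation, these $V_k$ are the Hadamard coefficients of $\cD^2$ \citep[Chapter 2]{BGP}. In particular, $j^{1/2}V_0$ is parallel transport for $\nabla'$.

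\begin{lemma}\label{lem:inter}
The formal series $K=q_\eps\sum_{k\geq0}\eps^kV_k$ satisfies $\cD_xK=K\cD_y$.
\end{lemma}

\begin{proof}
The difference has the form $q_\eps\sum_{k\geq-1}\eps^kL_k$ and is annihilated by $\partial_\eps+\cD_x^2$. So the $L_k$ satisfy \eqref{eq:transport}. For $k=-1$ this says that $j^{1/2}L_{-1}$ is linear in $v$, in the radial trivialisation. On the other hand,
\[
L_{-1}=-\tfrac14\big(c(d_x\sigma)V_0+V_0\,c(d_y\sigma)\big)=O(|v|^2).
\]
Hence $L_{-1}=0$. This means that Clifford multiplication by the velocity of a geodesic is $\nabla'$-parallel along it. Thus $(\nabla'_vc)(v^\flat)=0$ for all $v$, and taking the trace gives $\nabla'_\mu c^\mu=0$.

The first covariant derivatives of $V_0$ vanish on the diagonal. There we therefore get $L_0=\cD_xV_0-V_0\cD_y=\nabla'_\mu c^\mu=0$. Now \eqref{eq:transport} gives $L_0=0$, and inductively $L_k=0$ for $k>0$.
\end{proof}

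As the slices are spacelike, the diagonal has a neighbourhood in which $\sigma>0$ at all off-diagonal points of $Z$. By Borel's lemma we can choose a smooth $V(\eps,x,y)$, $\eps\geq0$, with the following properties. It is even for the grading, properly supported in this neighbourhood and zero for $\eps\geq1$, and near the diagonal its Taylor series in $\eps$ is $\sum\eps^kV_k$. Put $K_\eps:=q_\eps V(\eps)$.

Call a family of kernels \emph{negligible} if it and all its derivatives are $O(\eps^\infty)$ on $Z$, locally uniformly. On $Z$ we have $e^{-\sigma/4\eps}\leq1$, with exponential decay off the diagonal. So by Lemma~\ref{lem:inter},
\begin{equation}\label{eq:negl}
\cD_x(\cD_xK_\eps)+\partial_\eps K_\eps\quad\text{and}\quad(\cD_xK_\eps)\cD_y+\partial_\eps K_\eps\quad\text{are negligible.}
\end{equation}
Another choice of $V$ changes $K_\eps$ by a negligible family.

On each slice, the function $x\mapsto\sigma(\gamma^{-1}x,x)$ is non-negative where it matters and vanishes exactly on $\Sigma_\gamma$. Its Hessian there is $2|(1-d\gamma^{-1})v|^2$, which is non-degenerate in the normal directions. By Laplace's method, the restriction of $K_\eps$ or $\cD_xK_\eps$ to the points $(\gamma^{-1}x,x)$ has an asymptotic expansion as a distribution on the slice, smoothly in $t$. The coefficients are supported on $M_\gamma$, and the powers of $\eps$ lie in $\mathbb Z-\frac12\dim M_\gamma$ on each component. We define
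\begin{equation}\label{eq:h}
\kh_\gamma(\varphi):=-\ri\LIM_{\eps\to0}\int_M\varphi(x)\,\str\big(\gamma K_\eps(\gamma^{-1}x,x)\big)\,\dvol(x),
\end{equation}
where $\str=\tr_{F^+}-\tr_{F^-}$. This involves only finitely many derivatives of the $V_k$ on the diagonal. For $\gamma=1$ and even $d$ it is the function $-\ri(4\pi)^{-d/2}\str V_{d/2}(x,x)$.

\subsection{The equivariant current}
Let $Y(t)$ be a family of operators on $F^+$ whose kernel $\mathsf y$ is smooth on $Z$. We define a vector field $J[Y]$ by
\[
\zeta(J[Y]):=\tr\big(\gamma\,\mathsf y(\gamma^{-1}x,x)\,\beta\,c(\zeta)\big),\qquad\zeta\in T_x^*M .
\]
If $\Sigma$ is compact, its flux through $\Sigma_t$ towards the future is $\Tr\gamma Y(t)$.

\begin{lemma}\label{lem:current}
Let $k$ be a smooth kernel with values in $\operatorname{Hom}(F^-_y,F^+_x)$, and let $Y=k_t\beta$. Then
\begin{equation}\label{eq:LY}
\cL Y=N\beta\,(\cD_xk)_t\,\beta-(k\cD_y)_t\,N .
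\end{equation}
For every family $Y$ with smooth kernel, the kernel $\mathsf y'$ of $\cL Y$ satisfies
\begin{equation}\label{eq:div}
N\dv J[Y]=\tr\big(\gamma\,\mathsf y'(\gamma^{-1}x,x)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $u$ with compact support in space, \eqref{eq:Green} gives
\[
\frac{d}{dt}\int_{\Sigma_t}v(\beta u)=\int_{\Sigma_t}N\big(v(\cD u)-(v\cD)(u)\big).
\]
Apply this to $v=k(x,\cdot)$ and use $\partial_t-\ri B=N\beta D$. We obtain
\[
(\partial_t-\ri B)(Yu)=N\beta(\cD_xk)_t\beta u+Y(\partial_t-\ri B)u-(k\cD_y)_tNu,
\]
which is \eqref{eq:LY}.

Every $Y$ with smooth kernel has the form $k_t\beta$. Put $k^\gamma(x,y):=\gamma k(\gamma^{-1}x,y)$. By \eqref{eq:Green}, the divergence of $\zeta\mapsto\tr(k^\gamma(x,x)c(\zeta))$ is $\tr(\cD_xk^\gamma)(x,x)-\tr(k^\gamma\cD_y)(x,x)$. As $\gamma$ commutes with $\cD$, $\beta$ and $N$, this and \eqref{eq:LY} give \eqref{eq:div}.
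\end{proof}

For $\delta>0$ we define operators on $F^+$ by
\[
X_\delta(t):=-\ri\int_\delta^1(\cD_xK_\eps)_t\,\beta\,d\eps .
\]

\begin{prop}\label{prop:X}
For every smooth section $u$, the limit $Xu:=\lim_{\delta\to0}X_\delta u$ exists in $C^\infty$. The family $W:=\cL X$ has a smooth kernel, and
\begin{equation}\label{eq:LX}
\cL X_\delta=-\ri\big(N\beta(K_\delta)_t\beta-(K_\delta)_tN\big)+W+O(\delta^\infty)
\end{equation}
in the space of smooth kernels on $Z$.
\end{prop}

\begin{proof}
By \eqref{eq:LY} and \eqref{eq:negl}, and since $K_1=0$, the family $\cL X_\delta$ is the first term of \eqref{eq:LX} plus the integral of a negligible family over $[\delta,1]$. So \eqref{eq:LX} holds for some $W$ with smooth kernel.

The function $\sigma(x,\cdot)$ on the $(d-1)$-dimensional slice has a non-degenerate minimum at $x$, with Hessian $2g_t$. Laplace's method gives, in $C^\infty$ with respect to $t$ and the space variables,
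\[
(K_\eps)_tu=(4\pi\eps)^{-1/2}\big(u+O(\eps)\big),\qquad(\cD_xK_\eps)_tu=O(\eps^{-1/2}).
\]
For the second estimate, note that the amplitude $\cD_xV-(4\eps)^{-1}c(d_x\sigma)V$ has a singular part that vanishes at $y=x$. The second estimate is integrable in $\eps$, so $X$ exists. By the first estimate and $\beta^2=1$, the bracket in \eqref{eq:LX} applied to $u$ is $O(\delta^{1/2})$. Hence $\cL X=W$.
\end{proof}

\begin{df}\label{df:Had}
A \emph{Hadamard family} is a family $\Pi(t)$ of operators on $F^+$ such that $\cL\Pi=0$ and $Y:=\Pi-\frac12-X$ has a smooth kernel on $Z$. Its \emph{current} is the distributional vector field
\[
J_\gamma:=\LIM_{\delta\to0}J[X_\delta+Y].
\]
\end{df}

The expansion needed here follows by integrating that of $\cD_xK_\eps$. Another choice of $V$ changes $X$ by a smooth kernel and $X_\delta+Y$ by $O(\delta^\infty)$, so neither notion depends on $V$. Off $M_\gamma$ the limit exists in $C^\infty$, and $J_\gamma$ is given by the formula for $J[\,\cdot\,]$ with the kernel of $\Pi$ itself.

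Hadamard families exist. If $\Pi(t_0)-\frac12-X(t_0)$ has a smooth kernel for one $t_0$, then $\Pi(t):=Q(t,t_0)\Pi(t_0)Q(t_0,t)$ is a Hadamard family by \eqref{eq:Duh} and Proposition~\ref{prop:X}. For non-compact $\Sigma$ we use here that $Q$ has finite propagation speed.

\begin{thm}\label{thm:div}
For every Hadamard family,
\begin{equation}\label{eq:divdelta}
\dv J[X_\delta+Y]=\ri\str\big(\gamma K_\delta(\gamma^{-1}x,x)\big)+O(\delta^\infty).
\end{equation}
In particular, $\dv J_\gamma=-\kh_\gamma$.
\end{thm}

\begin{proof}
From $\cL\Pi=0$ we get $\cL Y=-W$. So $\cL(X_\delta+Y)$ is the first term of \eqref{eq:LX}, up to $O(\delta^\infty)$. In that term the first $K_\delta$ acts on $F^-$ and the second on $F^+$. Now apply \eqref{eq:div}.
\end{proof}

\subsection{Product structure near the boundary}
Let $M$ be compact again. We say that $\cD$ has \emph{product structure} near the boundary if near each $\Sigma_j$ the metric is $-dt^2+g_j$, the bundle is pulled back from $\Sigma_j$, and $\cD=\beta(\partial_t-\ri A_j)$. Here $\beta$ and $A_j$ are independent of $t$ and anticommute, and $A_j$ commutes with $\gamma$. We take the restrictions of the $A_j$ to $F^+$ as boundary operators.

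\begin{thm}\label{thm:product}
If $\cD$ has product structure near the boundary and $\gamma$ preserves the time orientation, then
\[
\ind_\gamma(D_\APS)=\kh_\gamma(1)+\xi_\gamma(A_1)-\xi_\gamma(A_0)-\kappa_\gamma(A_1).
\]
\end{thm}

\begin{proof}
Near $\Sigma_j$ we have $\cD^2=\partial_t^2+A_j^2$. By uniqueness in \eqref{eq:transport}, the formal series $K$ is $(4\pi\eps)^{-1/2}e^{(t(x)-t(y))^2/4\eps}$ times the formal heat kernel of $A_j^2$. On $\Sigma_j$ we therefore have, up to a negligible family,
\[
-\ri(\cD_xK_\eps)_j\,\beta=-(4\pi\eps)^{-1/2}\beta A_je^{-\eps A_j^2}\beta=(4\pi\eps)^{-1/2}A_je^{-\eps A_j^2}.
\]
Thus $X(j)-\Theta_0$ is smoothing and $X_\delta(j)-X(j)=\Theta_\delta-\Theta_0+O(\delta^\infty)$, where $\Theta$ is formed with $A_j$.

It follows that $P_\geq(A_j)-\frac12-X(j)$ is smoothing. Hence $\Pi_0$ is a Hadamard family and $C:=P_\geq(A_1)-\Pi_0(1)$ is smoothing. By \eqref{eq:xi}, the flux of $J[X_\delta+Y]$ has constant term $\xi_\gamma(A_0)$ at $t=0$ and $\xi_\gamma(A_1)-\Tr\gamma C$ at $t=1$. Integrating \eqref{eq:divdelta} over $M$ gives
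\[
\xi_\gamma(A_1)-\Tr\gamma C-\xi_\gamma(A_0)=-\kh_\gamma(1).
\]
By Proposition~\ref{prop:Fred} and Lemma~\ref{lem:pairs}(3), the index is $\Tr\gamma C-\kappa_\gamma(A_1)$.
\end{proof}

\section{Equivariant index theorem}\label{sec:thm}

\subsection{Characteristic forms and transgression}\label{sec:forms}
In this subsection and the next, $g$ may be Lorentzian or Riemannian. A \emph{compatible pair} consists of an invariant metric connection on $TM$, possibly with torsion, and an invariant connection on the graded bundle $F$, for which $c$ is parallel. Along $M_\gamma$ the first connection preserves the splitting $TM_\gamma\oplus M_\gamma^\perp$. Let $R$, $R^\perp$ and $R^F$ be the curvatures of $TM_\gamma$, $M_\gamma^\perp$ and $F$ over $M_\gamma$, and let $\gamma^\perp$ be the action of $\gamma$ on $M_\gamma^\perp$.

Consider a component of dimension $2\ell$, and a locally oriented orthonormal coframe $e^1,\dots,e^{2\ell}$ of it with $n\in\{0,1\}$ timelike members. We set
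\begin{gather*}
\chi:=\ri^{\ell-n}c(e^1)\cdots c(e^{2\ell}),\qquad
\hat A(M_\gamma):=\exp\Big(\tfrac12\tr\log\frac{R/2}{\sinh(R/2)}\Big),\\
\ch_\gamma(F/S):=2^{-\ell}\str\big(\chi\,\gamma\exp(\fs(R)-R^F)\big).
\end{gather*}
The last form is the equivariant Chern character of $F$, relative to the local spinor bundle of $M_\gamma$. This defines $\ka$ for every compatible pair; by default we use $(\nabla^\LC,\nabla)$. Since $\chi$ changes sign with the orientation, the top-degree part of $\ka$ is a density, and $M_\gamma$ need not be orientable.

\begin{rem}\label{rem:spin}
For twisted spinors $F=SM\otimes E$ in even dimension, $\ch_\gamma(F/S)$ is the product of $\ch_\gamma(E)$ and the equivariant Chern character of the normal spinors. With $2\ell^\perp$ the codimension, the latter is $\pm\ri^{-\ell^\perp}\det^{1/2}(1-\gamma^\perp\exp(-R^\perp))$, and the sign is fixed by orienting $M_\gamma$. So $\ka$ is the integrand of \citet{IR} and of \citet[Theorem 6.16]{BGV}, with the normalising constants included.
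\end{rem}

By Chern--Weil theory $\ka$ is closed. The straight line between two compatible pairs consists of compatible pairs. It gives a transgression form, whose differential is the form $\ka$ of the second pair minus that of the first. We define $\fT\ka$ on $\partial M_\gamma$ as the transgression form from $(\nabla^\LC,\nabla)$ to $(\nabla^{\LC,\Sigma},\nabla^\Sigma)$. If $\tilde\ka$ belongs to any compatible pair that restricts to the latter on $\partial M$, then Stokes' theorem gives
\begin{equation}\label{eq:Stokes}
\int_{M_\gamma}\tilde\ka=\int_{M_\gamma}\ka+\int_{\partial M_\gamma}\fT\ka .
\end{equation}

\subsection{From the Riemannian to the Lorentzian index density}
In Riemannian signature, $K_\eps$ is the usual heat parametrix. We define $\kh_\gamma$ by \eqref{eq:h} without the factor $-\ri$. The local equivariant index theorem reads as follows.

\begin{thm}[{\citet{BV}; \citet[Theorems 6.11 and 6.16]{BGV}}]\label{thm:BV}
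Let $M$ be a closed Riemannian spin manifold of even dimension, and let $\cD$ be the Dirac operator twisted by a Hermitian bundle with unitary connection. Let $\gamma$ be an orientation-preserving isometry with lifts preserving all these structures. Then $\kh_\gamma(\varphi)=\int_{M_\gamma}\varphi\,\ka$ for all $\varphi\in C^\infty(M)$.
\end{thm}

We transfer this to our setting by a Wick rotation of Taylor coefficients. A local Wick rotation of Hadamard coefficients was used for another purpose by \citet{Mor}.

\begin{prop}\label{prop:density}
Let $\cD$ be the Dirac operator of an invariant Clifford connection. Suppose that $g$ is Riemannian, or that we are in the setting of Theorem~\ref{thm:local}. Then $\kh_\gamma(\varphi)=\int_{M_\gamma}\varphi\,\ka$ for all test functions $\varphi$.
\end{prop}

\begin{proof}
The claim is local near a point of $M_\gamma$.

\emph{Parity.} If $\dim M_\gamma$ is odd, the expansion in \eqref{eq:h} has no constant term, and both sides vanish. Let $\dim M_\gamma$ be even. If $d$ is odd, take the graded product with the de Rham operator on $\R$, and let $\gamma$ act on $\R$ by $z\mapsto-z$. The reflection has supertrace $2$ on $\Lambda^*\C$, and $\int(4\pi\eps)^{-1/2}e^{-z^2/\eps}dz=\frac12$. So $\kh_\gamma(\varphi)$ is unchanged when $\varphi$ is extended independently of $z$ near $0$. The numerator and the denominator of $\ka$ are both doubled. Hence we may assume that $d$ is even.

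Then the codimension is even, so $\gamma$ preserves the local orientation. Locally $F=S\otimes E$ with the product connection and $\gamma=\gamma^S\otimes\gamma^E$, where $S$ is the spinor bundle and $E$ is graded. Both sides are additive in $E$, so we may take $E$ to be purely even.

\emph{Reduction to polynomial identities.} Choose normal coordinates $(x',x'')$ in which $\gamma$ is linear and $M_\gamma=\{x''=0\}$. In the radial gauge $\gamma^E$ is a constant matrix; let $\omega$ be the connection form of $E$. Laplace's method in $x''$ gives
\[
\kh_\gamma(\varphi)=\int\sum_\alpha w_\alpha(x')\,\partial_{x''}^\alpha\varphi(x',0)\,dx' .
\]
We must show that $w_0\,dx'$ is the top-degree part of $\ka$ and that $w_\alpha=0$ for $\alpha\neq0$. Any point of $M_\gamma$ in the chart can be moved to the origin. Separate linear changes of $x'$ and $x''$ then bring $g(0)$ to standard form. So it suffices to prove these identities at the origin, for all $\gamma$-invariant $g$ and $\omega$ with standard $g(0)$.

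Trivialise $S$ by the frame obtained from the coordinate frame by $(g(0)^{-1}g)^{-1/2}$. By \eqref{eq:transport} and Laplace's method, both sides are then polynomials in finitely many Taylor coefficients of $g$ and $\omega$. They make sense for complex coefficients, on the complex affine space defined by the invariance conditions.

\emph{Signature.} In the Lorentzian case the timelike coordinate $x^0$ is one of the $x'$. The substitution $\hat x^0=-\ri x^0$ commutes with $\gamma$ and identifies the complex affine space with its Riemannian counterpart. The Taylor series of $\sigma$, of the $V_k$ and of the curvature forms are natural under this substitution. The volume form is multiplied by $-\ri$, which is the factor in \eqref{eq:h}. Also $c(d\hat x^0)=-\ri c(dx^0)$, so the two definitions of $\chi$ agree. Thus it suffices to treat Riemannian $g(0)$.

\emph{Unitarity.} Write $\gamma^E=uw$ with commuting factors, where $u$ is diagonalisable with eigenvalues of modulus one and $w$ has positive eigenvalues. On Taylor coefficients of scalar one-forms, $\gamma$ acts diagonalisably with eigenvalues of modulus one. By invariance, the Taylor coefficients of $\omega$ are therefore sums of eigenvectors of $\operatorname{Ad}\gamma^E$ with eigenvalues of modulus one. Such eigenvectors commute with $w$. So $u$ and the Taylor coefficients of $\omega$ preserve a flag on whose quotients $w$ is scalar. Both sides of our identities are traces, hence sums over these quotients, and scalar factors of $\gamma^E$ can be cancelled. We may thus assume that $\gamma^E$ is unitary.

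\emph{Conclusion.} The invariant jets with real $g$ and skew-Hermitian $\omega$ now form a real form of the complex affine space. Each of them is realised by invariant data on the sphere $S^d$: cut off polynomial representatives, and glue them to the round metric and the trivial connection. By Theorem~\ref{thm:BV} the polynomial identities hold on this real form, and hence everywhere.
\end{proof}

Theorem~\ref{thm:div} and Proposition~\ref{prop:density} together prove Theorem~\ref{thm:local}.

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The connection exists by Lemma~\ref{lem:conn}, and $D_\APS$ is Fredholm by Proposition~\ref{prop:Fred}. In Steps 1--3, $\gamma$ preserves the time orientation.

\emph{Step 1: the boundary operators $A_j^\nabla$.} Choose a smooth $\tau\colon[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Put $\Phi(t,x):=(\tau(t),x)$ and $\tilde g:=-dt^2+g_{\tau(t)}$. We identify $(TM,\tilde g)$ with $\Phi^*(TM,g)$ by $\partial_t\mapsto N^{-1}\partial_t$ and the identity on $T\Sigma$. Then $\Phi^*F$ is a Clifford module for $\tilde g$, with the invariant Clifford connection
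\[
\tilde\nabla:=\Phi^*\nabla+\fs\big(\tilde\nabla^\LC-\Phi^*\nabla^\LC\big).
\]
Near the boundary, $(\tilde\nabla^\LC,\tilde\nabla)$ is the pull-back of $(\nabla^{\LC,\Sigma},\nabla^\Sigma)$. So the Dirac operator $\tilde\cD$ of $\tilde\nabla$ has product structure, with boundary operators $A_j^\nabla$.

Let $\tilde B$ be the family of slice operators of $\tilde\cD$. We deform $B$ linearly to $NA^\nabla(t)$, then through
\[
\big((1-s)N+s\big)\,A^\nabla\big((1-s)t+s\tau(t)\big)
\]
to $A^\nabla(\tau(t))$, and then linearly to $\tilde B$. By Proposition~\ref{prop:Fred}(1), the index does not change.

The pair $\Phi^*(\nabla^\LC,\nabla)$ has the form $\Phi^*\ka$, whose integral is that of $\ka$. So \eqref{eq:Stokes} applies to the form $\tilde\ka$ of $\tilde\cD$. Theorem~\ref{thm:product} and Proposition~\ref{prop:density} for $\tilde\cD$ now give
\begin{equation}\label{eq:step1}
\ind_\gamma\big(P_\geq(A_1^\nabla),Q(1,0)P_\geq(A_0^\nabla)Q(0,1)\big)=\int_{M_\gamma}\ka+\int_{\partial M_\gamma}\fT\ka+\xi_\gamma(A_1^\nabla)-\xi_\gamma(A_0^\nabla).
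\end{equation}

\emph{Step 2: general boundary operators.} By Proposition~\ref{prop:Fred}(1) and Lemma~\ref{lem:pairs}(1), the number $\ind_\gamma(D_\APS)+\kappa_\gamma(A_1)$ is the left hand side of \eqref{eq:step1} plus
\[
\ind_\gamma\big(P_\geq(A_1),P_\geq(A_1^\nabla)\big)-\ind_\gamma\big(P_\geq(A_0),P_\geq(A_0^\nabla)\big).
\]
By Lemma~\ref{lem:var}, the $j$-th of these two indices is $\xi_\gamma(A_j)-\xi_\gamma(A_j^\nabla)+\kv(A_j)$. This proves (1), with $\xi_\gamma(A_1)-\xi_\gamma(A_0)-\kappa_\gamma(A_1)$ in place of $\kb$.

\emph{Step 3: regularity of $\eta$.} By \eqref{eq:xieta} and Lemma~\ref{lem:var}, it remains to show $r_\gamma(A)=0$ for $A=A^\nabla_j$. For unitary data this is known \citep{Don,Zha}. In general, consider the metric $-dt^2+f(t)^{-2}g_j$, where $f>0$ equals $1$ near $t=0$ and $2$ near $t=1$. By scaling, its tangent bundle is isometric to the pull-back of $TM|_{\Sigma_j}$. Pull back $F|_{\Sigma_j}$ and the pair $(\nabla^{\LC,\Sigma},\nabla^\Sigma)$, and correct this pair as in Step 1. The result is a Dirac operator with product structure and boundary operators $A$ and $2A$.

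The corrected pair agrees with the pulled-back pair near the boundary, and the form $\ka$ of the latter has no top-degree part. So $\kh_\gamma(1)=0$. The slice operators can be deformed to $f(t)A$, whose evolution commutes with $P_\geq(A)$. So the index is $-\kappa_\gamma(A)$. Theorem~\ref{thm:product} gives $\xi_\gamma(2A)=\xi_\gamma(A)$, and $r_\gamma(A)=0$ follows from \eqref{eq:scale}.

\emph{Step 4: time reversal.} Let $A:=A^\nabla(\frac12)$. As $\gamma$ exchanges the ranges of $P_>(A)$ and $P_<(A)$, only the range of $P_=(A)$ contributes to $\Tr(\gamma e^{-\eps A^2})$. By Proposition~\ref{prop:Fred}(2),
\[
\ind_\gamma(D_\APS)=\LIM_{\eps\to0}\Tr_{F^+}(\gamma e^{-\eps A^2}).
\]
The operator $\beta$ exchanges $F^\pm$, commutes with $A^2$ and anticommutes with $\gamma$. So the same trace over $F^-$ has the opposite sign.

On the Riemannian cylinder $\R\times\Sigma_{1/2}$, pull back $F$ and $\nabla^\Sigma$ and let $dt$ act by $-\ri\beta$. The Dirac operator is $-\ri\beta(\partial_t+A)$, with square $-\partial_t^2+A^2$, and $\gamma$ defines a symmetry covering $(t,x)\mapsto(-t,\gamma x)$. For a test function $\varphi(t)$ equal to $1$ near $0$, the $t$-integral in $\kh_\gamma(\varphi)$ contributes $\frac12$. Hence $\kh_\gamma(\varphi)=\ind_\gamma(D_\APS)$.

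By Proposition~\ref{prop:density}, this number is the integral over $M_\gamma$ of the form $\ka$ of the pair $(\nabla^{\LC,\Sigma},\nabla^\Sigma)$. That form does not involve the sign of the metric in the normal line, and it differs from the form of $(\nabla^\LC,\nabla)$ by an exact form. Since $M_\gamma$ is closed, (2) follows.
\end{proof}

We end with three comments on the scope of the theorem. First, Step 4 is related to the Lefschetz formula of \citet{Fre} for orientation-reversing involutions in odd dimensions. If $\gamma$ is a time-reversing involution, then part (2) gives
\[
\ind(D_\APS)\equiv\int_{M_\gamma}\ka\pmod2,\qquad\dim\ker D_\APS+\dim\coker D_\APS\geq\Big|\int_{M_\gamma}\ka\Big|
\]
for all invariant boundary operators.

Second, conformal symmetries of a twisted spin Dirac operator are covered if they are isometric on $\partial M$. With $\Omega$ as in Proposition~\ref{prop:split}, they are symmetries in our sense of the Dirac operator $\Omega^{-(d+1)/2}\cD\,\Omega^{(d-1)/2}$ of $\Omega^2g$. As $\Omega=1$ on $\partial M$, the boundary conditions are the same.

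Third, Theorem~\ref{thm:main} needs $M$ to be compact. For non-compact Cauchy hypersurfaces we have proved only the local statement, Theorem~\ref{thm:local}.

\subsection{Examples}

\begin{ex}[A complex connection and a time reversal]
Let $M=[0,1]\times\R/2\pi\mathbb Z$ be flat, let $F^\pm$ be trivial line bundles, and twist with the connection $d-\ri a(2t-1)\,dx$, where $a\in\C$. Then $B(t)=\ri\partial_x+a(2t-1)$, and we take $A_j=B(j)$. Suppose $0<\re a<1$. Separating Fourier modes shows that the cokernel is trivial and that the kernel is spanned by $e^{\ri a(t^2-t)}$.

For $\gamma=1$ we have $\int\ka=2a$, while $\fT\ka$ and $\kv$ vanish. Moreover $\eta(A_1)=-\eta(A_0)=1-2a$, so $\kb=1-2a$. The two complex contributions add up to the index $1$.

Now let $\gamma(t,x)=(1-t,-x)$, acting by $\pm1$ on $F^\pm$. There are two fixed points, and each contributes $\str(\gamma)/\det(1-d\gamma)=\frac24$. So $\ind_\gamma(D_\APS)=1$, in agreement with the kernel above. By Theorem~\ref{thm:main}(2) this holds for every $a\in\C$, although the ordinary index is unbounded as $a$ varies.
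\end{ex}

\begin{ex}[The term $\kv$ is needed]\label{ex:torus}
Let $M=[0,1]\times T^3$ be flat, with the trivial spin structure, the flat connection and $\gamma=1$. Let $A$ be the Dirac operator of $T^3$, and take $B(t)=A+mt$ and $A_j=B(j)$ with $m>0$ small. No eigenvalue changes sign, and the index is $0$. The forms $\ka$ and $\fT\ka$ contribute nothing. By Poisson summation, up to $O(\eps^\infty)$,
\[
\Tr e^{-\eps(A+\mu)^2}=\frac{\operatorname{vol}T^3}{2\pi^2}\int_\R k^2e^{-\eps(k+\mu)^2}dk=\frac{\operatorname{vol}T^3}{2\pi^2}\sqrt{\frac\pi\eps}\Big(\mu^2+\frac1{2\eps}\Big).
\]
Therefore $\kv(A_0)=0$ and $\kv(A_1)=m^3\operatorname{vol}T^3/6\pi^2$. Theorem~\ref{thm:main} gives $\kb=-\kv(A_1)\neq0$, so the formula would be false without $\kv$.
\end{ex}

\end{document}
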